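\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bd}{\mathbf d}
\newcommand{\sO}{\mathscr O}
\newcommand{\sC}{\mathscr C}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sV}{\mathscr V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fw}{\mathfrak w}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Ob}{\mathcal Ob}
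\newcommand{\ol}{\omega^{\log}}
\newcommand{\pre}{^{\mathrm{pre}}}
\newcommand{\virtloc}{^{\mathrm{vir}}_{\mathrm{loc}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Properness for Mixed-Spin-P fields]
{A short proof of the properness theorem for Mixed-Spin-P fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Li, Li and Liu proved that the moduli stack of Mixed-Spin-P fields of the
Fermat quintic is separated, and that it carries an equivariant virtual cycle
supported on a proper substack. We give a short proof of their theorem by reducing
it to a statement about ordinary nodal curves carrying a map to $\PP^5$ and a
meromorphic differential.
\end{abstract}

\maketitle

\section{Introduction}

Mixed-Spin-P fields (MSP fields) were introduced by Chang, Li, Li and Liu
\cite{CLLL} to relate the Gromov-Witten invariants of the quintic threefold to the
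FJRW invariants of the Fermat quintic polynomial. The relations come from torus
localization on a moduli stack that is usually not proper. They therefore depend on
knowing that its virtual cycle has proper support.

Recall that an MSP field $\xi$ lives on a pointed twisted curve $\sC$ with two line
bundles $\sL$ and $\sN$. It is given by sections
$$
\varphi_1,\dots,\varphi_5\in H^0(\sL),\quad
\rho\in H^0(\sL^{-5}\otimes\ol_\sC),\quad
\nu_1\in H^0(\sL\otimes\sN),\quad \nu_2\in H^0(\sN),
$$
subject to non-vanishing conditions, and it is stable if $\Aut(\xi)$ is finite. Fix the
genus $g$, the types $\gamma$ of the markings and the degrees $\bd=(d_0,d_\infty)$, and
let $\cW=\cW_{g,\gamma,\bd}$ be the stack of stable MSP fields. The torus $T=\gm$
acts on it by scaling $\nu_1$. The function $\rho\sum\varphi_i^5$ induces a cosection
$\sigma$ of its obstruction sheaf, and $\cW^-\subset\cW$ denotes the reduced locus where
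$\sigma$ vanishes. We prove the main theorem of \cite{CLLL} in the following form.

\begin{theo}\label{main}
For all numerical data $(g,\gamma,\bd)$, $\cW$ is a separated DM stack of finite
type. Its substack $\cW^-$ is closed, of finite type and proper over $\CC$. Cosection
localization applied to $(\cW,\sigma)$ yields a class in the equivariant Chow group,
$$[\cW]\virtloc\in A^T_*(\cW^-).$$
\end{theo}

The proof rests on the monomials
\begin{equation}\label{mono}
f=[\nu_1^5:\varphi_1^5\nu_2^5:\cdots:\varphi_5^5\nu_2^5],\qquad
s=[\rho\nu_1^5:\nu_2^5],\qquad \theta_i=\rho\varphi_i^5 .
\end{equation}
They descend to the coarse curve $C$. There $f$ is a map to $\PP^5$, $s$ is a section of
$\PP(\sO_C\oplus\ol_C)$, and the $\theta_i$ are regular log differentials. We show that
$\xi\mapsto(C,f,s,\theta)$ is proper and quasi-finite, that stability depends only on
$(C,f,s)$, and that $\theta=0$ on $\cW^-$. This leaves a problem about the triples $(C,f,s)$,
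in which no orbifold curve appears. Such a triple is stable exactly when an explicit line
bundle $A$ is ample. The degree of $A$ gives boundedness, and its section ring gives
uniqueness of limits. Limits are constructed by marking the zeros and poles of $s$, taking
limits of stable maps, and contracting.

We know of two earlier proofs. The one in \cite{CLLL}, adapted to $N$-MSP fields in
\cite{CGLL}, normalizes the generic curve and separates cases according to which
fields vanish. It then improves a ``basket'' of divisors by three inductions, restores the
orbifold structure, and glues. Separatedness and boundedness require further analyses, of
chains of exceptional curves and of dual graphs. None of these steps is needed here. Chang,
Guo, Li, Li and Zhou \cite{CGLLZ} deduce separatedness and properness from their general
theory of $\Omega$-stable LG-quasimaps to GIT quotients. They also show that all of $\cW$,
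and not only $\cW^-$, is of finite type. We use no result from these papers. The general facts
that we quote, on stable maps and on virtual cycles, are stated in \S\ref{quoted} and
\S\ref{virtual}.

Several ingredients have precedents. A positivity criterion for the stability of MSP fields
is proved in \cite{CGLLZ}, and ours is a variant of it. Sections of compactified spin
bundles, again with stability expressed by positivity, are the objects of the logarithmic
GLSM of Chen, Janda, Ruan and Sauvaget \cite{CJRS,CJR}; compare also the scaled curves of
\cite{GSW}. Auxiliary markings that are later removed are used to construct limits in
\cite{CLLL,CJRS,CJR}. Extracting roots by means of twisted stable maps is the method of
Abramovich and Jarvis \cite{AJ}, and the section ring argument is the classical one for
canonical models (cf.\ \cite{KSB}). What we add is the reduction \eqref{mono}, together with a
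direct treatment of the triples $(C,f,s)$ that needs no logarithmic structures.

Section 2 carries out the reduction and discusses the cosection. Section 3 constructs
limits. Section 4 proves separatedness and boundedness, and concludes the proof. All schemes
and stacks are over $\CC$.

\section{MSP fields and their coarse fields}

In this section we replace MSP fields by data on their coarse curves. Nodal curves are
proper and connected, and twisted curves are balanced. The \emph{special points} of a
pointed nodal curve are its nodes and markings. Restriction to an irreducible component
means pullback to its normalization.

\subsection{Stable maps and twisted stable maps}\label{quoted}
We use three standard results over a noetherian base $S$.
\begin{enumerate}
\item[(A)] For $P$ projective over $S$, the stack $\Mbar_{g,n}(P,d)$ of stable maps of degree
$d$ to the fibers of $P$ is a DM stack, proper over $S$ (\cite{BM}, \cite[\S1.2]{AV}).
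\item[(B)] Let $\mathcal P$ be a proper DM stack over $S$ with projective coarse space $P$.
Representable maps from pointed twisted curves to $\mathcal P$ whose coarse maps lie in
$\Mbar_{g,n}(P,d)$ form a DM stack $\cK_{g,n}(\mathcal P,d)$. It is proper and
quasi-finite over $\Mbar_{g,n}(P,d)$ \cite[Thm.~1.4.1, \S8.1]{AV}.
\item[(C)] A family of $n$-pointed nodal curves of genus $g$, with $2g-2+n>0$, has a
stabilization morphism to a family of stable curves. It is the usual contraction on each
fiber, and an isomorphism away from the contracted components \cite{Kn,BM}.
\end{enumerate}
In (A) and (B) the target is fixed. The difficulty in Theorem \ref{main} is that the target
of $\rho$ involves $\ol_\sC$, which changes when a rational tail is added. We use (B) only
to supply orbifold structures on a coarse curve that is already given.

\subsection{Passing to the coarse curve}
Let $\zeta_5=e^{2\pi i/5}$. We fix $g\ge0$, $\bd=(d_0,d_\infty)\in\mathbb Q^2$, and
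$\gamma=(\gamma_1,\dots,\gamma_\ell)$ with
$\gamma_i\in\{(1,\rho),(1,\varphi),\zeta_5,\dots,\zeta_5^4\}$.

\begin{defi}[\cite{CLLL}]\label{msp}
An MSP field over $S$ consists of an $\ell$-pointed twisted curve $(\sC,\Sigma)$ of genus
$g$ over $S$, line bundles $\sL,\sN$, and sections $\varphi,\rho,\nu_1,\nu_2$ as in the
Introduction, with the following properties.
\begin{enumerate}
\item Each of $(\varphi,\nu_1)$, $(\rho,\nu_2)$ and $(\nu_1,\nu_2)$ is nowhere zero.
\item The stabilizer of each point of $\sC$ acts faithfully on $\sL$ and on $\sN$.
\item On fibers, $\deg(\sL\otimes\sN)=d_0$ and $\deg\sN=d_\infty$.
\item If $\gamma_i=\zeta_5^m$, then $\Sigma_i$ has stabilizer $\bmu_5$ and $\sL$ has monodromy
$\gamma_i$ there. If $\gamma_i=(1,\rho)$ (resp.\ $(1,\varphi)$), then $\Sigma_i$ has trivial
stabilizer and $\rho$ (resp.\ $\varphi$) vanishes on it.
\end{enumerate}
These objects form a stack $\cW\pre$, and $\cW\subset\cW\pre$ is the locus of those with
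finite automorphism groups.
\end{defi}

\begin{defi}
A coarse field over $S$ is a tuple $(C,\Sigma,f,s)$, where $(C,\Sigma)$ is a family of
$\ell$-pointed nodal curves of genus $g$, $f:C\to\PP^5$ is a morphism, and $s$ is a section of
$\PP(\sO_C\oplus\ol_{C/S})\to C$.
\end{defi}

In other words, $f$ and $s$ are surjections onto line bundles,
\begin{equation}\label{quot}
(y_0,\dots,y_5):\sO_C^{\oplus6}\longrightarrow M,\qquad
(w,v):\sO_C\oplus\ol_{C/S}\longrightarrow Z .
\end{equation}
We think of $s$ as $w/v$, and call $(w=0)$ its \emph{zeros} and $(v=0)$ its \emph{poles}. Away
from the poles, $s$ is a section of $\ol$. Away from the zeros, $1/s$ is a section of
$(\ol)^\vee$. On a component, $s$ may be identically $0$ or identically $\infty$.

Let $\cR\pre$ be the stack of coarse fields with
\begin{equation}\label{degs}
\deg M=5d_0,\qquad \deg Z=5d_\infty+2g-2+\ell,
\end{equation}
and let $\fM_{g,\ell}$ be the Artin stack of pointed nodal curves. On a polarized family of
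curves, the pairs $(f,s)$ are sections of $\PP^5\times\PP(\sO\oplus\ol)$ whose Hilbert
polynomial is fixed by \eqref{degs}. They form an open subscheme of a relative Hilbert
scheme. Hence
\begin{equation}\label{hilb}
\cR\pre\to\fM_{g,\ell}\ \text{ is representable, separated and of finite type.}
\end{equation}
Let $\cH\pre\to\cR\pre$ be the vector bundle whose fibers are the spaces
$H^0(C,\ol_C)^{\oplus5}$.

Given an MSP field, put
\begin{equation}\label{mono2}
y_0=\nu_1^5,\quad y_i=\varphi_i^5\nu_2^5,\quad w=\rho\nu_1^5,\quad v=\nu_2^5,\quad
\theta_i=\rho\varphi_i^5\qquad(1\le i\le5).
\end{equation}
Where $\nu_1=0$ we have $\varphi\ne0$ and $\nu_2\ne0$, and where $\nu_2=0$ we have
$\rho\nu_1\ne0$. So $y$ and $(w,v)$ are surjections onto $(\sL\otimes\sN)^5$ and
$\sN^5\otimes\ol_\sC$. Since $\ol_\sC$ is pulled back from the coarse curve $C$, the data
$f$, $s$, $\theta_i$ are maps from $\sC$ to $\PP^5$, to $\PP(\sO_C\oplus\ol_C)$ and to the total
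space of $\ol_C$. They therefore factor through $C$, and we obtain a morphism
$$\Phi:\cW\pre\longrightarrow\cH\pre,\qquad \xi\longmapsto(C,\Sigma,f,s,\theta).$$

\begin{prop}\label{finite}
For every finite type scheme $S$ over $\cH\pre$, the stack $\cW\pre\times_{\cH\pre}S$ is a DM
stack, proper and quasi-finite over $S$.
\end{prop}

\begin{proof}
We first treat the targets. Let $\gm^2$ act on the coordinates $\varphi_i,\rho,\nu_1,\nu_2$ of
$\Af^8$ with weights $(1,0)$, $(-5,0)$, $(1,1)$, $(0,1)$. Let $\mathfrak X$ be the quotient
stack of the open set described by Definition \ref{msp}(1). The formulas \eqref{mono2} define
$$\Psi:\mathfrak X\longrightarrow\PP^5\times\PP^1\times\Af^5 .$$
The preimages of the standard affine charts are as follows, where $j\ge1$.
$$
\begin{array}{c|c|c|l}
\text{chart}&\text{slice}&\text{preimage}&\text{relations}\\ \hline
y_0v\ne0&\nu_1=\nu_2=1&\Af^6&\varphi_i^5=y_i/y_0,\ \ \rho=w/v\\
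y_0w\ne0&\nu_1=\rho=1&[\Af^6/\bmu_5]&\varphi_i^5=\theta_i,\ \ \nu_2^5=v/w\\
y_jv\ne0&\varphi_j=\nu_2=1&\Af^6&\varphi_i^5=y_i/y_j,\ \ \nu_1^5=y_0/y_j,\ \ \rho=\theta_j\\
y_jw\ne0&\varphi_j=\nu_2=1&\Af^6-(\rho\nu_1=0)&\text{as above, and }(\rho\nu_1^5)^{-1}=v/w
\end{array}
$$
In each row the relations show that the slice is finite over the chart. So $\Psi$ is proper
and quasi-finite. The only nontrivial stabilizer is $\{(\zeta,\zeta^{-1})\mid\zeta\in\bmu_5\}$.

Now let $(C,\Sigma,f,s,\theta)$ be the family over $S$. The assertion is \'etale local on $S$,
so we may assume that $C$ is projective over $S$. Let $\cY\to C$ be the stack whose objects
over $U\to C$ are the tuples $(\sL,\sN,\varphi,\rho,\nu)$ on $U$, with $\rho$ a section of
$\sL^{-5}\otimes\ol_{C/S}|_U$, that satisfy Definition \ref{msp}(1) and induce
$(f,s,\theta)|_U$. Wherever $\ol_{C/S}$ is trivialized, $\cY\to C$ is a base change of $\Psi$.
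Thus $\cY$ is a proper DM stack over $S$, and its coarse space $|\cY|$ is finite over $C$.

Polarize $|\cY|$ by the pullback of a polarization of $C$, of fiber degree $d$ say.
Composition with a finite map preserves the stability of maps. So (A) and (B) give proper
morphisms
$$\cK_{g,\ell}(\cY,d)\longrightarrow\Mbar_{g,\ell}(|\cY|,d)\longrightarrow\Mbar_{g,\ell}(C,d).$$
The identity of $(C,\Sigma)$ is an $S$-point of the last stack. Let $F\to S$ be the base change of
the composite along this point. Then $F$ is a proper DM stack over $S$. It is also
quasi-finite: the first arrow is quasi-finite, and a finite scheme over a reduced curve has
finitely many sections, because a section is determined at the generic points.

By construction, $F$ parametrizes twisted curves with coarse curve $(C,\Sigma)$, together with a
representable $C$-morphism to $\cY$. By the description of the stabilizers, such a morphism is
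a tuple that satisfies Definition \ref{msp}(1),(2) and induces $(f,s,\theta)$. Degrees and
monodromies are locally constant, and vanishing along a marking is a closed condition. Hence
$\cW\pre\times_{\cH\pre}S$ is a closed substack of $F$.
\end{proof}

\subsection{Stability}
Consider a coarse field over an algebraically closed field. Call a component $E\subset C$
\emph{unstable} if
\begin{equation}\label{unst}
\deg_E\ol_C\le0,\quad f|_E\ \text{is constant},\quad
\text{and $s|_E$ is identically zero or nowhere zero.}
\end{equation}
Call the coarse field \emph{stable} if no component is unstable. With $M$ and $Z$ as in
\eqref{quot}, set
$$A=\ol_C\otimes Z^{3}\otimes M^{9}.$$

\begin{lemm}\label{ample}
A component $E$ is unstable if and only if $\deg_EA\le0$. In particular, a coarse field is
stable if and only if $A$ is ample.
\end{lemm}

\begin{proof}
Let $\kappa$, $z$, $m$ be the degrees of $\ol_C$, $Z$, $M$ on $E$. Then $\kappa\ge-2$ and
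$m\ge0$, and $m=0$ exactly when $f|_E$ is constant. If $s|_E\equiv0$, then $v$ is an isomorphism
on $E$, so $\deg_EA=4\kappa+9m$. This is $\le0$ exactly when $m=0$ and $\kappa\le0$. Otherwise
$z\ge0$ is the number of zeros of $s|_E$, and $\kappa+3z+9m\le0$ exactly when $z=m=0$ and
$\kappa\le0$.
\end{proof}

\begin{lemm}\label{aut}
A geometric point $(C,\Sigma,f,s,\theta)$ of $\cH\pre$ has finite automorphism group if and only
if $(C,\Sigma,f,s)$ is stable.
\end{lemm}

\begin{proof}
The Lie algebra of $\Aut(C,\Sigma)$ is $\bigoplus_EH^0((\ol_C)^\vee|_E)$, and the summand of $E$
is nonzero exactly when $\deg_E\ol_C\le0$. Since we are in characteristic zero, the group in
question is infinite if and only if some summand contains a vector field $\partial\ne0$ that
preserves $f$, $s$ and $\theta$.

The Lie derivative of a rational $1$-form $\alpha$ on $E$ along $\partial$ is
$d\langle\alpha,\partial\rangle$. The function $\langle\theta_i,\partial\rangle$ is regular, hence
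constant, so $\partial$ always preserves $\theta$. It preserves $f$ exactly when $f|_E$ is
constant. It always preserves $s$ if $s|_E\equiv0$ or $s|_E\equiv\infty$. In the remaining case it
preserves $s$ exactly when $\langle s,\partial\rangle$ is constant, that is, when $\partial$ is a
scalar multiple of $1/s$. Such a regular $\partial\ne0$ exists if and only if $s|_E$ is nowhere
zero. So the required $\partial$ exists on $E$ if and only if \eqref{unst} holds.
\end{proof}

By Lemma \ref{ample}, the stable coarse fields form an open substack $\cR\subset\cR\pre$. Let
$\cH\to\cR$ be the restriction of the vector bundle $\cH\pre$.

\begin{coro}\label{reduce}
We have $\cW=\Phi^{-1}(\cH)$. It is a DM stack, locally of finite type, and $\Phi:\cW\to\cH$ is
proper.
\end{coro}

\begin{proof}
By Proposition \ref{finite}, a geometric fiber of $\Phi$ has finitely many points, each with
finite stabilizer. So $\Aut(\xi)\to\Aut(\Phi(\xi))$ has finite kernel, and its image has finite
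index. Lemma \ref{aut} now gives $\cW=\Phi^{-1}(\cH)$. The other assertions follow from
Proposition \ref{finite} and \eqref{hilb}, because in characteristic zero an algebraic stack with
finite stabilizers is DM.
\end{proof}

\subsection{The cosection}\label{virtual}
We recall the obstruction theory and cosection of \cite{CLLL}, and check the two properties we
need. The arguments in this subsection are the standard ones of \cite{CL,CLL,CLLL}.

Let $\cD$ be the smooth Artin stack of tuples $(\sC,\Sigma,\sL,\sN)$ with the prescribed discrete
data (cf.\ \cite{O}). Let $\Sigma_\varphi$ and $\Sigma_\rho$ be the unions of the markings of types
$(1,\varphi)$ and $(1,\rho)$. Then $\cW$ is open in the stack over $\cD$ of sections
$u=(\varphi,\rho,\nu_1,\nu_2)$ of
$$\sV=\sL(-\Sigma_\varphi)^{\oplus5}\oplus(\sL^{-5}\otimes\ol)(-\Sigma_\rho)
\oplus(\sL\otimes\sN)\oplus\sN .$$
We quote two general results.
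\begin{enumerate}
\item[(D)] The stack of sections of a vector bundle $\sV$ on a family $\pi$ of twisted curves has a
canonical perfect obstruction theory $(R\pi_*\sV)^\vee$ relative to the base
(\cite[Prop.~2.5]{CL}, \cite{We}).
\item[(E)] Let $\mathcal X$ be a separated DM $T$-stack of finite type with an equivariant perfect
obstruction theory relative to a smooth Artin stack. Let
$\sigma:\Ob_{\mathcal X}\to\sO_{\mathcal X}$ be an equivariant cosection of the absolute obstruction
sheaf, with zero locus $\mathcal X(\sigma)$. Then cosection localization defines a class
$[\mathcal X]\virtloc\in A_*^T(\mathcal X(\sigma))$ whose pushforward is the virtual class of
$\mathcal X$ (\cite{KL}, \cite[\S3]{CKL}).
\end{enumerate}
In our case $\Ob_\cW$ is the cokernel of the map $T_\cD|_\cW\to R^1\pi_*\sV$ that sends a first order
deformation of $(\sC,\Sigma,\sL,\sN)$ to the obstruction to extending $u$.

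For a section $u$ of $\sV$ over a Zariski open subset of $\sC$, put $\fw(u)=\rho\sum\varphi_i^5$.
Along each marking, either $\rho$ or $\varphi$ vanishes; at an orbifold marking $\varphi$ does,
because the monodromy of $\sL$ is nontrivial. So $\fw(u)$ is a section of the relative dualizing
sheaf $\omega_\pi$. For the same reason the derivative of $\fw$ at the universal section is a
homomorphism
$$d\fw:\sV\longrightarrow\omega_\pi,\qquad
(\dot\varphi,\dot\rho,\dot\nu)\longmapsto
5\rho\sum\varphi_i^4\dot\varphi_i+\dot\rho\sum\varphi_i^5 .$$
The cosection is $\sigma=R^1\pi_*(d\fw):R^1\pi_*\sV\to R^1\pi_*\omega_\pi=\sO_\cW$. Its reduced zero
locus $\cW^-$ is closed, being the support of the cokernel of $\sigma$.

\begin{lemm}\label{cosec}
The obstruction theory and $\sigma$ are $T$-equivariant, and $\sigma$ factors through $\Ob_\cW$.
Moreover, $\Phi$ maps $\cW^-$ into the zero section of $\cH\to\cR$.
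\end{lemm}

\begin{proof}
The $T$-action is induced by scaling the summand $\sL\otimes\sN$ of $\sV$ over $\cD$. The
obstruction theory is canonical and $\fw$ does not involve this summand, so both are equivariant.

Take an affine scheme $S$ over $\cW$ and a deformation of $(\sC,\Sigma,\sL,\sN)$ over
$S[\epsilon]$. Choose extensions $u_\alpha$ of $u$ over the members of an affine cover of the coarse
curve. The obstruction to extending $u$ is the class of the cocycle $(u_\alpha-u_\beta)/\epsilon$.
Its image under $\sigma$ is the class of $(\fw(u_\alpha)-\fw(u_\beta))/\epsilon$, which is the
obstruction to extending $\fw(u)\in H^0(\omega_{\sC/S})$. This class vanishes, because
$\pi_*\omega_\pi$ is locally free and commutes with base change. So $\sigma$ factors through
$\Ob_\cW$.

Finally, if $\sigma|_\xi=0$, then $d\fw=0$ on $\sC$ by Serre duality. Hence
$\rho\varphi_i^4=0$, and so $\theta_i=0$, for all $i$. As $\cW^-$ is reduced, the last assertion
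follows.
\end{proof}

\section{Existence of limits}

From now until \S\ref{end}, only coarse fields appear.

\subsection{Models over a disc}
Let $R=\Bbbk[[t]]$ with $\Bbbk\supset\CC$ algebraically closed, and let $K$ be its field of
fractions. We keep the same letters after a finite base change. A \emph{model} of a pointed nodal
curve $C_K$ is a family $X$ of pointed nodal curves over $R$ with generic fiber $C_K$. We write
$X_0$ for its special fiber and $\ol_X$ for $\ol_{X/R}$.

A model is Cohen-Macaulay of dimension two, even when it is reducible. It therefore has the
Hartogs property:
\begin{enumerate}
\item[(H)] A section of a line bundle on an open subset of $X$, defined away from finitely many
closed points of $X_0$, extends across these points. In particular, a section over $C_K$ extends
to $X$ if it is regular at the generic points of $X_0$.
\end{enumerate}

\begin{lemm}\label{forms}
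Let $X$ and $Y$ be models of $C_K$, let $\eta$ be a generic point of $Y_0$, and let $B=\sO_{Y,\eta}$.
Let $h:\spec B\to X$ be the morphism given by the properness of $X$. Then
$h^*\ol_X\subset(\ol_Y)_\eta$, as modules of rational differentials.
\end{lemm}

\begin{proof}
Since $Y$ is smooth over $R$ at $\eta$, the ring $B$ is a DVR with uniformizer $t$, and
$(\ol_Y)_\eta=\Omega_{B/R}$. We may replace $B$ by its strict henselization and work \'etale locally
on $X$. Then $h^*\ol_X$ is generated by $dx$ or by $dx/x$ for some nonzero $x\in B$. Indeed, take $x$
to be a fiber coordinate at a non-special point, the equation of the marking at a marked point,
and at a node whichever branch coordinate is nonzero in $B$. Write $x=t^ne$ with $n\ge0$ and $e$ a
unit. Both $dx=t^n\,de$ and $dx/x=de/e$ lie in $\Omega_{B/R}$.
\end{proof}

\subsection{Extending a coarse field}

\begin{prop}\label{extend}
Let $(C_K,\Sigma,f,s)$ be a coarse field over $K$ such that $s$ has no simple pole at a non-special
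point. After a finite base change, it extends to a coarse field over $R$.
\end{prop}

\begin{proof}
\emph{Step 1: adding markings.} After a finite base change, choose a finite set $Q$ of non-special
$K$-points that contains all non-special isolated zeros and poles of $s$, and such that
$(C_K,\Sigma\cup Q)$ is stable. Until Step 4 we count $Q$ among the markings, and we write
$\omega^+=\omega(\Sigma+Q)$. Let $s^+$ be the section of $\PP(\sO\oplus\omega^+)$ that agrees with $s$
away from $Q$. If $x$ is a coordinate centered at $q\in Q$ and $s=a\,dx$, then $s^+=xa\cdot dx/x$.
Since $a$ does not have a simple pole,
\begin{equation}\label{atQ}
s^+(q)\in\{0,\infty\}\quad\text{for all } q\in Q .
\end{equation}
Every isolated zero or pole of $s^+$ is now a special point.

\emph{Step 2: two limits of stable maps.} By (A), after a finite base change $f$ extends to a model
$X$ of $(C_K,\Sigma\cup Q)$. The $R$-scheme $P=\PP(\sO_X\oplus\omega_X^+)$ is projective, and
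$s^+:C_K\to P$ is a stable map. By (A) again, after a finite base change it extends to a stable map
$Y\to P$. Let $p:Y\to X$ be the induced morphism of models. Then $f$ extends to $Y$, and $s^+$ extends
to a section of $\PP(\sO_Y\oplus p^*\omega_X^+)$.

\emph{Step 3: we have $p^*\omega^+_X=\omega^+_Y$.} By Lemma \ref{forms} and (H), the identity over
$C_K$ extends to a section $\lambda$ of $D=\omega_Y^+\otimes(p^*\omega_X^+)^\vee$. We claim that
$\deg_ED\ge0$ for every component $E$ of $Y_0$.

Suppose that $p$ does not contract $E$. The local rings at the generic points of $E$ and $p(E)$ are
DVRs with the same fraction field, one dominating the other, so they are equal. Hence
$\lambda|_E\ne0$ and $\deg_ED\ge0$.

Suppose that $p$ contracts $E$ and that $\deg_ED=\deg_E\omega_Y^+<0$. Then $E\cong\PP^1$ has at most
one special point. By the stability of $Y\to P$, it maps onto a fiber of $P\to X$. So $s^+|_E$ has an
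isolated zero and an isolated pole, and one of the two is a non-special point $b$. Near $b$, the
surface $Y$ is regular. The zero (resp.\ polar) divisor of $s^+$ passes through $b$ without
containing $E$, so it has a horizontal component through $b$. Thus $b$ is a specialization of an
isolated zero (resp.\ pole) of $s^+$ on $C_K$. That point is special, hence so is $b$. This
contradiction proves the claim.

As $D$ is trivial on $C_K$, it has total degree zero on $Y_0$. By the claim, it has degree zero on each
component. So on each component $\lambda$ is either identically zero or nowhere zero. The curve $Y_0$
is connected and $p$ does not contract all of it. Therefore $\lambda$ is nowhere zero.

\emph{Step 4: forgetting $Q$.} Let $\ol_Y=\omega_Y^+(-Q)$. Away from the sections $q\in Q$ of $Y$,
Step 3 shows that $s^+$ is an extension of $s$. By \eqref{atQ} and continuity, $s^+$ is identically $0$
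or identically $\infty$ along each such section $q$. In the first case, near $q$ it is a section of
$\omega_Y^+$ that vanishes on $q$, hence a section of $\ol_Y$. In the second case, near $q$ its inverse
is a section of $(\omega_Y^+)^\vee\subset(\ol_Y)^\vee$. So $s$ extends to a section of
$\PP(\sO_Y\oplus\ol_Y)$ over all of $Y$.
\end{proof}

\subsection{Contracting unstable components}

\begin{prop}\label{contract}
If a stable coarse field over $K$ extends to a coarse field over $R$, then it extends to a stable one.
\end{prop}

\begin{proof}
Choose an extension $(X,\Sigma,f,s)$ for which $X_0$ has the fewest components. Suppose that
$E\subset X_0$ is unstable. By Lemma \ref{ample}, $\deg_EA\le0$, while $A$ has positive degree on every
component of $C_K$. So the closure of every component of $C_K$ contains a component of $X_0$ other than
$E$. In particular $E\ne X_0$. As $\deg_E\ol_X\le0$, it follows that $E$ is a smooth rational curve with
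one or two special points.

Since $R$ is complete, we can add three markings through each component of $X_0$ other than $E$. Every
component of $C_K$ receives at least three of them. Hence the stabilization $c:X\to X'$ given by (C)
contracts $E$ to a point $b$ and is an isomorphism elsewhere. Forget the new markings. Then $X'$ is a
model of $(C_K,\Sigma)$, and $f$ and $s$ are defined on $X'-b$.

By \eqref{unst}, $f(E)$ is a point, and $s$ has either no pole or no zero on $E$. As $c$ is proper, $b$
has a neighborhood $U$ such that $f$ maps $c^{-1}(U)$ into an affine chart $\Af^5$, and $s$ has either no
pole or no zero on $c^{-1}(U)$. Over $U-b$, the coordinates of $f$ are therefore regular functions, and
either $s$ is a section of $\ol_{X'}$ or $1/s$ is a section of its dual. All of these extend across $b$
by (H). We obtain an extension on $X'$, which contradicts the choice of $X$.
\end{proof}

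\section{Separatedness and boundedness}

\subsection{$\cR$ is of finite type}

\begin{prop}\label{bounded}
The stack $\cR$ is of finite type.
\end{prop}

\begin{proof}
By \eqref{degs}, $A$ has degree $a=4(2g-2+\ell)+15d_\infty+45d_0$. As $A$ is ample, the curve of a stable
coarse field has at most $a$ components. Such curves form an open substack of finite type in
$\fM_{g,\ell}$, and we conclude by \eqref{hilb}.
\end{proof}

\subsection{$\cR$ is separated}

\begin{prop}\label{sep}
The stack $\cR$ is separated.
\end{prop}

\begin{proof}
We apply the valuative criterion. Let $(X,\Sigma,f,s)$ and $(X',\Sigma',f',s')$ be stable coarse fields
over $R$ whose generic fibers are identified. This identifies $M,Z,A$ with $M',Z',A'$ over $C_K$,
compatibly with the maps \eqref{quot}.

Let $\eta$ be a generic point of $X'_0$, let $B=\sO_{X',\eta}$, and let $h:\spec B\to X$ be the induced
morphism. By Lemma \ref{forms}, $h^*\ol_X\subset(\ol_{X'})_\eta$. Since the maps \eqref{quot} are
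surjective on both models,
$$h^*M=\sum_iBy_i=M'_\eta,\qquad
h^*Z=Bw+v(h^*\ol_X)\ \subset\ Bw+v\bigl((\ol_{X'})_\eta\bigr)=Z'_\eta .$$
Hence $h^*A\subset A'_\eta$. So for $n\ge0$, every section of $A^n$ on $X$ is regular at $\eta$ as a
section of $A'^{\,n}$. By (H), we get $H^0(X,A^n)\subset H^0(X',A'^{\,n})$ inside $H^0(C_K,A^n)$, and by
symmetry this is an equality. As $A$ and $A'$ are ample, the identity of $C_K$ extends to an isomorphism
$$X=\Proj\bigoplus_{n\ge0}H^0(X,A^n)=\Proj\bigoplus_{n\ge0}H^0(X',A'^{\,n})=X'.$$
Since $C_K$ is schematically dense, this extension is unique and respects the markings, $f$ and $s$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
By Propositions \ref{bounded} and \ref{sep}, $\cR$ is separated and of finite type, and so is the vector
bundle $\cH$ over it. By Corollary \ref{reduce}, $\cW$ is a DM stack that is proper over $\cH$. It is
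therefore separated and of finite type, as is its closed substack $\cW^-$.

By Lemma \ref{cosec}, $\Phi$ maps $\cW^-$ into the zero section of $\cH$, so $\cW^-\to\cR$ is proper. Let
$\xi\in\cW^-(K)$. Its twisted curve is a scheme at every non-special point, and $v=\nu_2^5$. So a
non-special isolated pole of $s$ has order divisible by $5$, and is not simple. By Propositions
\ref{extend} and \ref{contract}, after a finite base change the image of $\xi$ in $\cR(K)$ extends to
$\cR(R)$. Since $\cW^-\to\cR$ is proper, after a further finite base change $\xi$ extends to $\cW^-(R)$.
By the valuative criterion, $\cW^-$ is proper.

Finally, Lemma \ref{cosec} verifies the remaining hypotheses of (E), which gives the class
$[\cW]\virtloc\in A^T_*(\cW^-)$. \qed

\end{document}
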